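\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ldiv}{$\ell$-\textsc{Diversity}}
\newcommand{\rgather}{$r$-\textsc{Gathering}}
\newcommand{\calF}{\mathcal{F}}

\title{Clustering with Diversity via a Minimum Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em clustering with diversity}, colored points of a metric space must be
split into clusters of size at least $\ell$, with no color repeated inside a
cluster, so that the largest radius is as small as possible. Li, Yi and Zhang
gave a 2-approximation by running a flow test and a matching test and then
reconciling their answers. We give a shorter proof that needs neither the
matching test nor the reconciliation. Each iteration computes one maximum
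flow. Either this flow is the desired clustering, or its minimum cut supplies
a larger set of centers. We also give a short proof that the factor 2 is
optimal unless $\mathbf{P}=\mathbf{NP}$, even with three colors.
\end{abstract}

\section{Introduction}

Many clustering problems restrict both how large a cluster must be and which
points may share it. A basic example comes from the publication of private
data. Each record is a point, its sensitive value (a diagnosis, say) is its
color, and records are released only in groups. If a group has at least $\ell$
records and no two of them have the same color, then no sensitive value
accounts for more than a $1/\ell$ fraction of the group. This is the
$\ell$-diversity principle \cite{MGKV}. Groups of small radius keep the
released data informative.

The two requirements pull in opposite directions. The size bound asks for few
centers, so that each can collect enough points. The color constraint asks for
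many, so that nearby points of the same color can be kept apart. Li, Yi and
Zhang \cite{LYZ} showed that both can be met within twice the optimal radius.
To our knowledge, theirs is the only previous proof of this theorem.

\paragraph{Size bounds, cannot-link constraints and other related work.}
When all colors are distinct, the problem is \rgather. Aggarwal et
al.~\cite{AFK} gave a 2-approximation for it, using the threshold method of
Hochbaum and Shmoys \cite{HS}, an independent set of centers and a flow.
Li et al.\ added an exchange step that enlarges the independent set when a
color class violates Hall's condition. The same exchange appears in the work of
Guo et al.~\cite{Guo} on $k$-center with disjoint cannot-link sets, a problem
for which Jia et al.~\cite{Jia} have since proposed a different local search.
These two papers place no lower bound on cluster sizes. R\"osner and Schmidt
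\cite{RS} add such a bound to several $k$-center algorithms, at some loss in
the ratio. When their flow falls short, they use its residual graph to decide
which points to recluster, and we use the residual graph in a similar spirit.

\paragraph{Our results.}
We study the following problem.

\begin{definition}[\ldiv]
The input is an integer $\ell\ge1$ and a set $V$ of $n$ points in a metric
space, where each point $v$ has a color $c(v)$. A set is {\em polychromatic}
if no two of its points have the same color. A {\em feasible clustering} is a
partition of $V$ into polychromatic sets of size at least $\ell$. The task is
to find a feasible clustering, with a center for each cluster, that minimizes
the largest distance from a point to the center of its cluster.
\end{definition}

Section~\ref{sec:alg} proves the main theorem of \cite{LYZ}, a
polynomial-time 2-approximation for every $\ell$ and any number of colors.
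The only tool is maximum flow. The threshold graph, the exchange step and the
network all come from \cite{LYZ}, where this network serves to extract the
clustering after both tests have been passed. Our contribution is the
observation that its minimum cut already provides the exchange. This removes
the two tests, the matchings for the individual colors, the lemma that merges
them with the flow, and the need to keep the independent set maximal.

Section~\ref{sec:lb} reproves the matching lower bound of \cite{LYZ} by a
reduction that needs no case analysis of a gadget. We do not treat their
extension to outliers.

\section{A 2-Approximation for \ldiv}
\label{sec:alg}

Assume that a feasible clustering exists. Let $r^*$ be the optimal radius, and
let $d^*$ be the least value such that some feasible clustering has all
diameters at most $d^*$. The triangle inequality gives $d^*\le 2r^*$, even if
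the optimum may place its centers anywhere in the metric space. We will find a
clustering of radius at most $d^*$ in which every center belongs to its own
cluster.

Fix a threshold $d\ge0$. Let $G$ be the graph on $V$ that joins two points
when they have different colors and are within distance $d$. Write $N[v]$ for
the set consisting of $v$ and its neighbors, and put
$N[S]=\bigcup_{v\in S}N[v]$. Note that a set of points of one color is
independent in $G$.

The centers will form an independent set $I$. An assignment of points to
nearby centers has to satisfy three conditions: clusters are large, clusters
are polychromatic, and every point is assigned. In \cite{LYZ}, one test drops
the second condition and another drops the first, so their two answers must be
merged. We drop only the third condition, and assign as many points as
possible.

\paragraph{The network.}
The network $\calF(I)$ has a source $s$, a sink $t$ and a node for each point.
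For each $u\in I$ it also has a {\em hub} $h_u$, and a {\em slot} $(u,\gamma)$
for each color $\gamma$. The arcs, labeled with their allowed flow values, are
\[
s\xrightarrow{\;[0,1]\;}v,\qquad
v\xrightarrow{\;[0,\infty)\;}(u,c(v)),\qquad
(u,\gamma)\xrightarrow{\;[0,1]\;}h_u,\qquad
h_u\xrightarrow{\;[\ell,\infty)\;}t,
\]
where an arc of the second kind is present exactly when $v\in N[u]$. Given an
integral flow, let $A_u$ be the set of points whose unit of flow passes through
$h_u$. Integral feasible flows then correspond to families of disjoint
polychromatic sets $A_u\subseteq N[u]$, $u\in I$, each of size at least $\ell$.
The value of the flow is $\sum_u|A_u|$.

If the value is $n$, the sets $A_u$ form a feasible clustering of radius at
most $d$. Moreover $u\in A_u$, because $I$ is independent and so $u$ cannot
lie in the set of another center.

We use the standard fact that, in a network with integral lower and upper
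bounds, one can decide in polynomial time whether a feasible flow exists and,
if so, find an integral feasible flow of maximum value
\cite[Section~6.7]{AMO}.\footnote{Ordinary augmenting paths suffice here.
Give each arc into $t$ capacity $\ell$ in place of its lower bound, and compute
a maximum flow. The network $\calF(I)$ is feasible exactly when these arcs are
all saturated. Then remove their capacities and keep augmenting. An augmenting
path stops at $t$, so it never decreases the flow on an arc into $t$.}
The {\em residual graph} of a flow contains each arc whose flow is below its
upper bound, and the reverse of each arc whose flow is above its lower bound.
For a maximum flow it has no path from $s$ to $t$, since we could augment along
such a path.

\begin{algorithm}[ht]
\caption{Clustering at threshold $d$}
\label{alg}
$I\leftarrow\emptyset$\;
\While{$\calF(I)$ has a feasible flow}{
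  compute an integral feasible flow $f$ of maximum value\;
  \lIf{$f$ has value $n$}{\Return the clusters $A_u$, $u\in I$}
  pick a point $v$ that lies in no $A_u$\;
  $S\leftarrow$ the points of color $c(v)$ reachable from $s$ in the residual
  graph of $f$\;
  $I\leftarrow (I\setminus N[S])\cup S$\;
}
fail\;
\end{algorithm}

Two lemmas analyze Algorithm~\ref{alg}. The first shows that it makes
progress. Its counting step is the one familiar from the minimum-cut proof of
Hall's theorem \cite{FF}.

\begin{lemma}
\label{lem:grow}
If $I$ is independent, then the updated set $I'=(I\setminus N[S])\cup S$ is
independent and $|I'|>|I|$.
\end{lemma}

\begin{proof}
The set $S$ has a single color, and no edge joins it to $I\setminus N[S]$.
Hence $I'$ is independent. The two parts of $I'$ are disjoint, so it remains to
show that $|I\cap N[S]|<|S|$.

Call a node {\em reachable} if the residual graph has a path to it from $s$.
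The sink is not reachable. Neither is any hub, because the arcs from hubs to
$t$ have no upper bound. The point $v$ is reachable, because its arc from $s$
is unused. Thus $v\in S$.

Let $u\in I\cap N[S]$. An arc with no upper bound leads from a point of $S$ to
the slot $(u,c(v))$, so this slot is reachable. Since $h_u$ is not, the arc from
the slot to $h_u$ is saturated. Therefore some point $x_u\in A_u$ of color
$c(v)$ sends flow into the slot. The reverse arc makes $x_u$ reachable, so
$x_u\in S$. The sets $A_u$ are disjoint and none contains $v$, so
$u\mapsto x_u$ is an injection from $I\cap N[S]$ into $S\setminus\{v\}$.
\end{proof}

The second lemma is the observation, used in \cite{AFK,LYZ}, that independent
centers lie in different optimal clusters.

\begin{lemma}
\label{lem:feas}
If $d\ge d^*$ and $I$ is independent, then $\calF(I)$ has a feasible flow.
\end{lemma}

\begin{proof}
Take a feasible clustering with all diameters at most $d^*$. Its clusters are
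cliques of $G$, so each contains at most one point of $I$. For $u\in I$, let
$A_u$ be the cluster containing $u$. These sets are disjoint and
polychromatic, have size at least $\ell$, and satisfy $A_u\subseteq N[u]$.
\end{proof}

Now run Algorithm~\ref{alg} with $d$ ranging over $0$ and the pairwise
distances in increasing order, and output the first clustering returned. By
Lemma~\ref{lem:grow}, $I$ stays independent and each run ends within $n+1$
iterations. The value $d^*$ is one of the thresholds, and by
Lemma~\ref{lem:feas} the run with $d=d^*$ cannot fail. So the output has radius
at most $d^*\le2r^*$, and we have proved the following.

\begin{theorem}[Li, Yi and Zhang \cite{LYZ}]
\label{thm:main}
\ldiv\ can be approximated within a factor of $2$ in polynomial time.
\end{theorem}

\section{The Lower Bound}
\label{sec:lb}

The factor in Theorem~\ref{thm:main} cannot be improved, even for three colors.

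\begin{theorem}[Li, Yi and Zhang \cite{LYZ}]
Unless $\mathbf{P}=\mathbf{NP}$, no polynomial-time algorithm approximates
\ldiv\ within a factor smaller than $2$, even when $\ell=3$ and there are three
colors.
\end{theorem}

As in \cite{LYZ}, we start from 3-dimensional matching, which is NP-complete
\cite{GJ}. We are given disjoint sets $X,Y,Z$ of equal size and a set
$E\subseteq X\times Y\times Z$ of triples. The question is whether there is a
{\em perfect matching}, that is, a subset of $E$ covering every element exactly
once. In place of a gadget for each triple, we use dummy points that absorb the
unused triples, a device borrowed from Lenstra, Shmoys and Tardos \cite{LST}.

\begin{proof}
Let $E_x$ be the set of triples containing $x\in X$; we may assume that it is
nonempty. Create dummy points $a_{x,i}$ and $b_{x,i}$ for $1\le i<|E_x|$. The
points of color 1 are the triples. Those of color 2 are $Y$ and the $a_{x,i}$,
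and those of color 3 are $Z$ and the $b_{x,i}$. Join each triple $(x,y,z)$ to
$y$, to $z$ and to every $a_{x,i}$, and join each $a_{x,i}$ to $b_{x,i}$. The
metric space consists of these points, with distance 1 between joined points
and distance 2 between all other distinct points.

Each color has $|E|$ points, so feasible clusterings exist, and each of their
clusters has one point of each color. A cluster has radius 1 if one of its
points is joined to the other two, and radius 2 otherwise. (A center outside
the cluster shares its color with a member, and so is at distance 2 from it.)
It suffices to show that $r^*=1$ exactly when a perfect matching exists.

Given a perfect matching, cluster each of its triples $(x,y,z)$ with $y$ and
$z$. Cluster the $|E_x|-1$ unused triples of each $E_x$ with the pairs
$\{a_{x,i},b_{x,i}\}$, one triple per pair. Every cluster has radius 1.

Conversely, suppose every cluster has radius 1. The only point joined to
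$b_{x,i}$ is $a_{x,i}$, so the cluster of $b_{x,i}$ consists of these two
points and a triple of $E_x$. Such clusters use all the dummy points and leave
exactly one triple in each $E_x$. Every other cluster consists of a leftover
triple, some $y\in Y$ and some $z\in Z$. As $y$ and $z$ are not joined, the
triple is joined to both and hence contains both. The leftover triples
therefore form a perfect matching.
\end{proof}

\section{Further Directions}

The proof of Lemma~\ref{lem:grow} does not depend on the lower bounds in the
network, so more of them can be added. For example, suppose the colors are
partitioned into categories, and each cluster must also contain at least
$\ell_j$ points from category $j$. For each center, route the slots of category
$j$ through a new node, joined to the hub by an arc with range
$[\ell_j,\infty)$. Like the hubs, the new nodes are not reachable, and both
lemmas hold with the same proofs. This variant therefore also has a
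2-approximation.

Algorithm~\ref{alg} may compute up to $n+1$ flows for one threshold, and we do
not know whether a constant number would suffice. It would also be interesting
to see whether a cut argument of this kind can improve the factor 56 obtained
in \cite{LYZ} for the problem with outliers.

\begin{thebibliography}{99}

\bibitem{AFK}
G.~Aggarwal, T.~Feder, K.~Kenthapadi, S.~Khuller, R.~Panigrahy, D.~Thomas, and
A.~Zhu. Achieving anonymity via clustering. In {\em Proc. PODS}, pages
153--162, 2006.

\bibitem{AMO}
R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. {\em Network Flows: Theory,
Algorithms, and Applications}. Prentice Hall, 1993.

\bibitem{FF}
L.~R. Ford and D.~R. Fulkerson. {\em Flows in Networks}. Princeton University
Press, 1962.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson. {\em Computers and Intractability: A Guide to
the Theory of NP-Completeness}. Freeman, 1979.

\bibitem{Guo}
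L.~Guo, C.~Jia, K.~Liao, Z.~Lu, and M.~Xue. Near-optimal algorithms for
instance-level constrained $k$-center clustering. arXiv:2401.12533, 2024.

\bibitem{HS}
D.~S. Hochbaum and D.~B. Shmoys. A unified approach to approximation algorithms
for bottleneck problems. {\em Journal of the ACM}, 33(3):533--550, 1986.

\bibitem{Jia}
C.~Jia, L.~Guo, K.~Liao, Z.~Lu, C.~Chen, and J.~Xue. Approximation algorithm
for constrained $k$-center clustering: A local search approach.
arXiv:2601.11883, 2026.

\bibitem{LST}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for
scheduling unrelated parallel machines. {\em Mathematical Programming},
46:259--271, 1990.

\bibitem{LYZ}
J.~Li, K.~Yi, and Q.~Zhang. Clustering with diversity. In {\em Proc. ICALP},
2010. Full version: arXiv:1004.2968.

\bibitem{MGKV}
A.~Machanavajjhala, J.~Gehrke, D.~Kifer, and M.~Venkitasubramaniam.
$\ell$-diversity: Privacy beyond $k$-anonymity. In {\em Proc. ICDE}, page~24,
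2006.

\bibitem{RS}
C.~R\"osner and M.~Schmidt. Privacy preserving clustering with constraints. In
{\em Proc. ICALP}, 2018. arXiv:1802.02497.

\end{thebibliography}
\end{document}
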